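\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\mult}{mult}
\newcommand{\art}[2]{\medbreak\noindent\textbf{(#1)} (\textit{#2}).\quad}
\newcommand{\head}[2]{\medbreak\noindent\textbf{(#1) #2.}\quad}
\newcommand{\pf}{\medbreak\noindent\textbf{Proof.}\quad}
\title{Segre Numbers and Truncated Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the principle of specialization of integral dependence of Gaffney and Gassler. It rests on one formula: if an ideal $I$ has Segre numbers $e_1,\dots,e_n$, then $I+m^k$ has multiplicity $e_1k^{n-1}+\dots+e_n$ for every $k\ge e_1+\dots+e_n$. The formula reduces the principle to Teissier's case of finite colength, which we derive from the Schwarz lemma.
\end{abstract}

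\maketitle

\section{Introduction}

The integral closure of an ideal of finite colength is governed by its multiplicity. David Rees \cite{R} showed this for a pair of nested ideals, and Bernard Teissier \cite{T1,T2} for a family. By Teissier's principle of specialization, if the multiplicity is constant in a family, then a function that depends integrally on the ideal on the general fibre does so on the total space.

Terence Gaffney and Robert Gassler attached Segre numbers $e_1,\dots,e_n$ to any ideal $I$ with nowhere dense zero set on a reduced germ of pure dimension $n$. Their main theorem \cite[(4.7)]{GG} says that the principle holds for such ideals when all $n$ numbers are constant. We reprove it, in its original generality, as Theorem (4.1).

The idea is to replace $I$ by its truncations $I+m^k$, where $m$ is the maximal ideal. These have finite colength, and Theorem (3.2) computes their multiplicities:
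\[
e(I+m^k)=e_1k^{n-1}+e_2k^{n-2}+\dots+e_n\qquad\text{for }k\ge e_1+\dots+e_n.
\]
Both the value and the range of validity depend only on the Segre numbers. Hence, if these are constant in a family, Teissier's principle applies to every high truncation. A function that is integral over every high truncation of $I$ is integral over $I$, and the theorem follows.

The earlier proofs show that a component of the exceptional divisor of $I$ lying over special parameter values makes some Segre number jump. Gaffney and Gassler start from Teissier's case. They establish intersection formulas on the blowup of $mI$, the specialization of polar varieties, and the lexicographic semicontinuity of the Segre numbers. They then control the exceptional divisor by a double induction, and compare the normalized blowups of the total space and of a general fibre. Polini, Trung, Ulrich and Validashti \cite[Theorems 3.3 and 4.4]{PTUV} proved a principle of specialization for Noetherian local rings, and Cid-Ruiz, Polini and Ulrich \cite{CPU} gave another version. Recently Cid-Ruiz and Cutkosky \cite{CC} found a new proof of the jump, which also identifies a Segre number that jumps. These three papers cover rings that we do not consider. There is also a very recent preprint \cite{SM} on Segre numbers of modules, whose text we have not been able to consult.

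Our argument needs none of the steps just listed. The Segre numbers enter only through the truncation formula, which concerns a single germ. We never form a blowup or a polar variety of the total space. Apart from the definition of the Segre numbers, we use only textbook facts on integral closure, Samuel multiplicities and finite maps. Teissier's principle itself is proved below.

Several of the ideas have antecedents. The closest is David Massey's use of the L\^e--Iomdine formulas \cite[Chapters 4 and 6]{Ma}. He adds high powers of the coordinates to a function, with exponents bounded in terms of its L\^e numbers, and so passes from constant L\^e numbers to constant Milnor numbers. The truncation formula is an analogue for arbitrary ideals; we have not found it in the literature. The recovery of an integral closure from those of the truncations is standard \cite[\S6.8]{HS}. Our proof of Teissier's principle begins as his does, with a reduction on the special fibre. It ends with a characteristic polynomial, a device used by P\l oski \cite{P} for deformations of constant multiplicity.

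Section 1 collects the classical facts and treats finite colength. Section 2 recalls the Segre numbers. The truncation formula is proved in section 3, and the main theorem in section 4.

\section{The classical theory}

Everything that we quote is stated in (1.1) and (1.2), except for the elementary properties of finite maps and branched coverings \cite{GR}. In (1.4) we prove Teissier's principle, with no assumption of flatness and none on the parameter space. Throughout, \emph{generic} means belonging to a suitable nonempty Zariski-open set.

\art{1.1}{Integral dependence}
Let $(X,0)$ be a complex analytic germ, $I=(f_1,\dots,f_M)$ an ideal of $\OO_{X,0}$, and $h\in\OO_{X,0}$. An \emph{arc} is an analytic map germ $\phi:(\C,0)\to(X,0)$. Given an arc, write $v(h)$ for the order of $h\circ\phi$, which may be infinite, and put $v(I)=\min v(f_j)$. The following conditions are equivalent \cite{LeT}:
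\begin{itemize}
\item[(i)] $h$ lies in the integral closure $\bar I$;
\item[(ii)] $|h|\le C\max|f_j|$ near $0$, for some constant $C$;
\item[(iii)] $v(h)\ge v(I)$ for every arc.
\end{itemize}
Nilpotents affect none of the three, so $X$ need not be reduced. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $I\subseteq\bar J$.

\art{1.2}{Multiplicities}
Fix an ambient germ with maximal ideal $m$. We restrict functions and ideals to subgerms without changing their names. An \emph{$n$-cycle} is a finite sum $Z=\sum c_j[Z_j]$ of irreducible germs of dimension $n$, with positive integer coefficients. If $g$ vanishes identically on no $Z_j$, its divisor on $Z$ is an $(n-1)$-cycle $g\cdot Z$.

For an ideal $K\subseteq m$ of finite colength on the support of $Z$, put
\[
e(K,Z)=\sum c_j\,e(K\OO_{Z_j,0}),\qquad \mult Z=e(m,Z).
\]
For the $0$-cycle $c[0]$ both numbers equal $c$. We use four standard facts; see \cite[\S14]{Mat}, and for (d) also \cite[Proposition 1.4 and Example 4.3.6]{Fu}.
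\begin{itemize}
\item[(a)] If $J\subseteq K$, then $e(J,Z)\ge e(K,Z)$, with equality when $J$ is a reduction of $K$. Moreover, $e(m^k,Z)=k^n\mult Z$.
\item[(b)] On the support of $Z$, a generic $n$-tuple of linear combinations of given generators of $K$ generates a reduction of $K$.
\item[(c)] If $u=(u_1,\dots,u_n)$ is a system of parameters on $Z$, then
\[
e((u_1,\dots,u_n),Z)=e((u_2,\dots,u_n),u_1\cdot Z).
\]
For reduced $Z$, this number is the local degree of $u:(Z,0)\to(\C^n,0)$.
\item[(d)] Let $u$ be as in (c), and let $f$ vanish identically on no $Z_j$. The \emph{norm}
\[
G(w)=\prod_j\ \prod_{x\in Z_j,\ u(x)=w}f(x)^{c_j},
\]
defined off the branch locus, extends holomorphically to $(\C^n,0)$. Its divisor is $u_*(f\cdot Z)$, and its order at $0$ is $e((u_1,\dots,u_n),f\cdot Z)$.
\end{itemize}

Two consequences will be needed. If $g$ is one of $n$ generators of a reduction of $K$ on $Z$, then the other $n-1$ generate a reduction on $g\cdot Z$. So (a) and (c) give
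\[
e(K,Z)=e(K,g\cdot Z).\tag{1.2.1}
\]
Next, let $g\in m$ vanish identically on no $Z_j$, and let $u_2,\dots,u_n$ generate a reduction of $m$ on $g\cdot Z$. Then (a) and (c) give
\[
\mult Z\le e((g,u_2,\dots,u_n),Z)=\mult(g\cdot Z).\tag{1.2.2}
\]

\head{1.3}{Setup}
Our families are those of \cite[(4.1)]{GG}. Let $(Y,0)$ be any analytic germ, and $X$ an analytic subgerm of $(\C^N,0)\times(Y,0)$ containing $0\times Y$. We require the fibres $X(t)$ of the projection $F:X\to Y$ to be reduced and of pure dimension $n\ge1$. The coordinates of $\C^N$ generate the ideal $m_Y$ of $0\times Y$. An ideal $K$ and a function $h$ on $X$ induce an ideal $K(t)$ and an element $h_t$ of $\OO_{X(t),0}$. Germs are identified with small representatives.

\head{1.4}{Proposition {\normalfont(Teissier)}}
{\itshape In the setup (1.3), let $K$ be an ideal with zero set $0\times Y$ such that $e(K(t),X(t))$ has a constant value $d$. Let $h\in\OO_{X,0}$. If $h_t\in\overline{K(t)}$ for all $t$ in a dense subset $U$ of $Y$, then $h\in\bar K$.}

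\pf
We may take $U$ countable. Countably many nonempty Zariski-open subsets of a complex vector space have a common point. So by (1.2)(b) there are $u_1,\dots,u_n\in K$ that generate a reduction of $K(t)$ for every $t\in U\cup\{0\}$. The germ $\pi=(u,F)$ is then finite. Shrink the representatives, and multiply $u$ and $h$ by nonzero constants, so that
\[
\pi:X\to\Delta\times Y
\]
is a finite map, where $\Delta$ is the unit ball of $\C^n$, and so that $\pi^{-1}(0,0)=\{0\}$ and $|h|\le1$. We shall prove that $|h|\le 2d\|u\|$ near $0$.

Each map $u:X(t)\to\Delta$ is a branched covering. Its number of sheets $d(t)$ is the sum of the local degrees at the zeros of $u$ on $X(t)$. By (1.2)(a) and (c), we have $d(0)=d$ and $d(t)\ge d$, and $d(t)=d$ forces the origin to be the only zero.

Fix $s\in Y$ and a point $w$ off the branch locus of $X(s)\to\Delta$. The fibre $\pi^{-1}(w,s)$ consists of $d(s)$ reduced points $x_j$, so $\pi$ is an embedding near each of them. Take arbitrarily small disjoint neighborhoods $W_j$ of the $x_j$ in $X$ on which $\pi$ is injective. As $\pi$ is proper, they cover $\pi^{-1}(w',t)$ for all $(w',t)$ near $(w,s)$. Choosing $w'$ off the branch locus of $X(t)\to\Delta$, we get
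\[
d(t)\le\#\{j: W_j\text{ meets }X(t)\}\le d(s)\qquad\text{for $t$ near $s$.}\tag{1.4.1}
\]
The case $s=0$ lets us shrink $Y$ so that $d(t)=d$ for all $t$. Then, for any $s$, (1.4.1) says that every $W_j$ meets every fibre near $X(s)$. So the $x_j$ lie in the closure of $F^{-1}(U)$. As $w$ varies, these points fill a dense subset of $X(s)$. Therefore $F^{-1}(U)$ is dense in $X$.

Now fix $t\in U$, and for $w$ off the branch locus write
\[
\prod_{x\in X(t),\ u(x)=w}(T-h(x))=T^d+a_1(w)T^{d-1}+\dots+a_d(w).
\]
We have $|a_j|\le d^j$, so $a_j$ extends holomorphically to $\Delta$. As $w\to0$, all the points $x$ tend to the origin of $X(t)$, since it is the only zero of $u$. Near the origin $|h_t|\le C_t\|u\|$ for some $C_t$, because $h_t$ is integral over $K(t)$ and hence over its reduction. Thus $a_j$ vanishes to order at least $j$ at $0$. The Schwarz lemma, applied on each line through $0$, gives
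\[
|a_j(w)|\le(d\,\|w\|)^j.
\]
If a monic polynomial has $|a_j|\le\rho^j$ for all $j$, its roots have modulus at most $2\rho$. Hence $|h|\le2d\|u\|$ on $X(t)$. This bound does not involve $t$, so it holds on $F^{-1}(U)$, and by continuity on $X$. By (1.1)(ii), $h\in\bar K$. \qed

\section{Segre cycles and polar cycles}

We recall the definition from \cite[(2.1)]{GG} and derive its familiar recursive form.

\head{2.1}{Setup}
Let $(Z,0)$ be a reduced germ of pure dimension $n\ge1$, with maximal ideal $m$. Let $I=(f_1,\dots,f_M)$ be an ideal with nowhere dense zero set $V(I)$. Let $b:B\to Z$ be the blowup of $I$, with exceptional divisor $D$. A linear combination $g$ of the $f_j$ defines a hyperplane section $H$ of $B\subseteq Z\times\mathbb P^{M-1}$.

Take a generic $n$-tuple $(g_1,\dots,g_n)$ of such combinations, with hyperplane sections $H_1,\dots,H_n$. Each intersection $H_1\cdots H_i$ is then proper and has no component in $D$. The \emph{polar cycles} and \emph{Segre cycles} are the germs at $0$ of
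\[
P_0=[Z],\qquad P_i=b_*(H_1\cdots H_i),\qquad\Lambda_i=b_*(H_1\cdots H_{i-1}\cdot D)\qquad(1\le i\le n).
\]
Both $P_i$ and $\Lambda_i$ are $(n-i)$-cycles, possibly zero. The \emph{Segre number} $e_i=e_i(I,Z)$ is the generic value of $\mult\Lambda_i$. For the unit ideal all $e_i$ are zero.

\art{2.2}{The recursion}
The divisor of $g_i\circ b$ is $H_i+D$. Intersect it with $H_1\cdots H_{i-1}$ and push forward. The projection formula gives
\[
g_i\cdot P_{i-1}=P_i+\Lambda_i.\tag{2.2.1}
\]
The cycle $\Lambda_i$ is supported in $V(I)$, while no component of $P_i$ lies in $V(I)$. In particular, $P_n=0$ if $I\subseteq m$. We shall not need the blowup again.

\section{The truncation formula}

Lemma (3.1) shows that, for large $k$, cutting by a generic element of $I$ preserves the multiplicity of $I+m^k$. Applied at each step of the recursion, it yields the formula (3.2). We keep the setup (2.1), and assume that $I\subseteq m$.

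\head{3.1}{Lemma}
{\itshape Let $P$ be an $r$-cycle on $Z$, with $r\ge1$, and let $k\ge1$. Suppose that some $f\in I$ vanishes identically on no component of $P$ and satisfies $\mult(f\cdot P)\le k$. Then, for a generic linear combination $g$ of $f_1,\dots,f_M$,
\[
e(I+m^k,P)=e(I+m^k,g\cdot P).
\]}

\pf
We may assume that $P\ne0$, and we work on its support. Let $u_1,\dots,u_r$ generate a reduction of $m$, and let $G$ be the norm of $f$ under $u$. By (1.2)(a) and (d), $G$ has order $\mu=\mult(f\cdot P)\le k$. After a linear change of the $u_i$, the monomial $w_1^\mu$ occurs in $G$. Moreover $|G\circ u|\le|f|$ near $0$, because $f(x)$ is one of the factors of $G(u(x))$ and the others are small.

We claim that
\[
L=I+(u_2^k,\dots,u_r^k)
\]
is a reduction of $I+m^k$. By (1.1)(iii), we must show that $v(L)\le k\,v(m)$ on every nonconstant arc. This is clear if $v(u_i)=v(m)$ for some $i\ge2$. Otherwise $v(m)=v(u_1)<v(u_i)$ for all $i\ge2$. Then $u_1^\mu$ is the only term of least order in $G\circ u$, and so
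\[
v(L)\le v(f)\le v(G\circ u)=\mu\,v(m)\le k\,v(m).
\]
This proves the claim.

Record an $r$-tuple of linear combinations of $f_1,\dots,f_M,u_2^k,\dots,u_r^k$ as the rows of a matrix $(A\,|\,A')$, where $A'$ has $r$ rows and $r-1$ columns. By (1.2)(b), the matrices in some nonempty Zariski-open set $\Omega$ give reductions of $L$. Row operations do not change the ideal generated, so we may take $\Omega$ stable under them. Since $A'$ has more rows than columns, row operations can make its first row zero. Thus $\Omega$ meets the linear space of matrices in which $A'$ has zero first row. The intersection is open in that space, so its projection to the first row of $A$ is nonempty and Zariski-open in $\C^M$.

In other words, a generic $g$ is one of $r$ generators of a reduction of $L$, and hence of $I+m^k$. Now apply (1.2.1). \qed

\head{3.2}{Theorem {\normalfont(The truncation formula)}}
{\itshape In the setup (2.1), let $I\subseteq m$. Then $e_1+\dots+e_n>0$, and for every integer $k\ge e_1+\dots+e_n$,
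\[
e(I+m^k,Z)=\sum_{i=1}^ne_i\,k^{n-i}.
\]}

\pf
Let $\mathcal G$ be a nonempty Zariski-open set of tuples that are generic in the sense of (2.1). For a tuple in $\mathcal G$, (1.2.2) and (2.2.1) give
\[
\mult P_{i-1}\le\mult(g_i\cdot P_{i-1})=e_i+\mult P_i.
\]
Since $P_n=0$, it follows that
\[
\mult P_{i-1}\le\mult(g_i\cdot P_{i-1})\le e_i+\dots+e_n\le k.\tag{3.2.1}
\]
For $i=1$ this shows that $e_1+\dots+e_n\ge\mult Z>0$.

Put $K=I+m^k$, and choose the $g_i$ one at a time. Suppose that $g_1,\dots,g_{i-1}$ begin a tuple in $\mathcal G$. Then so do $g_1,\dots,g_i$ for generic $g_i$. By (3.2.1), Lemma (3.1) applies to $P_{i-1}$, so a generic $g_i$ also satisfies
\[
e(K,P_{i-1})=e(K,g_i\cdot P_{i-1})=e(K,P_i)+e(K,\Lambda_i).
\]
The ideal $I$ vanishes on $\Lambda_i$, so $e(K,\Lambda_i)=e(m^k,\Lambda_i)=e_ik^{n-i}$. Summing over $i$ gives the formula. \qed

\head{3.3}{Remark}
(1) For $I=(z^a)$ on $(\C,0)$, we have $e_1=a$ and $e(I+m^k)=\min(a,k)$. So the bound on $k$ cannot be lowered in general.

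(2) Suppose that each $g_i$ in turn is chosen to satisfy (3.1) for all large $k$; this imposes countably many generic conditions. The same summation then identifies the numbers $\mult\Lambda_i$ with the coefficients of the eventual polynomial $k\mapsto e(I+m^k,Z)$. So the argument also shows that the Segre numbers depend neither on such a choice nor on the generators of $I$.

\section{The specialization of integral dependence}

Theorem (4.1) is \cite[(4.7)]{GG}. There the set $U$ is Zariski-open and understood to be dense; we use only its density. The extension of Rees' theorem \cite[(4.9)]{GG} follows in (4.2).

\head{4.1}{Theorem {\normalfont(Gaffney--Gassler)}}
{\itshape In the setup (1.3), let $I$ be an ideal on $X$ whose zero set is nowhere dense in each fibre, and let $h\in\OO_{X,0}$. Assume that the Segre numbers $e_i=e_i(I(t),X(t))$, for $i=1,\dots,n$, do not depend on $t$. If $h_t\in\overline{I(t)}$ for all $t$ in a dense subset $U$ of $Y$, then $h\in\bar I$.}

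\pf
We may assume that $I$ is a proper ideal of $\OO_{X,0}$. Then $I(0)$ is proper, so some $e_i$ is nonzero by (3.2), and therefore every $I(t)$ is proper.

Let $k\ge e_1+\dots+e_n$, and put $K=I+m_Y^k$. The zero set of $K$ is $0\times Y$, and $K(t)=I(t)+m^k$. By (3.2), the multiplicity of $K(t)$ is $\sum e_ik^{n-i}$ for every $t$. For $t\in U$ we have $h_t\in\overline{I(t)}\subseteq\overline{K(t)}$. So (1.4) gives $h\in\bar K$ in $\OO_{X,0}$. On any arc in $(X,0)$, therefore,
\[
v(h)\ge v(I+m_Y^k)\ge\min(v(I),k).
\]
Letting $k\to\infty$, we get $v(h)\ge v(I)$. By (1.1)(iii), $h\in\bar I$. \qed

\head{4.2}{Corollary}
{\itshape In the setup (2.1), let $I\subseteq J\subseteq m$. Then $I$ is a reduction of $J$ exactly when the two ideals have the same Segre numbers.}

\pf
If $I$ is a reduction of $J$, then $I+m^k$ is a reduction of $J+m^k$ for every $k$. So the two polynomials given by (3.2) coincide. For the converse we follow Gaffney and Gassler, and take the ideal $I+tJ$ on the family $Z\times(\C,0)$. It induces $I$ at $t=0$ and $J$ elsewhere. By (4.1), every element of $J$ is integral over $I+tJ$. Setting $t=0$ gives $J\subseteq\bar I$. \qed

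\end{document}
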